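\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm}
\usepackage[noend]{algpseudocode}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\Path}{\textsc{Path}}

\title{Tight Quantum Query Bounds for Convex Hulls and\\ Maxima Sets in Every Fixed Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that computing the convex hull or the maxima set of $n$ unsorted points, in any fixed dimension $d\ge2$, has quantum query complexity
$\Theta\bigl(\sqrt{nh\min\{h,\log(2n/h)\}}\bigr)$, where $h$ bounds the number of output points. Previous $\tilde O(\sqrt{nh})$ algorithms were limited to the plane, and the best lower bound was $\Omega(\sqrt{nh})$. It follows that no quantum algorithm for unsorted planar hulls is instance optimal, and that the best competitive ratio is $\Theta(\sqrt{\log n})$. We also give tight bounds for hulls of sorted points, and we construct three-dimensional hulls in $\tilde O(\sqrt{nh})$ time.
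\end{abstract}

\section{Introduction}

A classical way to find the few important points of a large set, used by Clarkson~\cite{Cla94}, is to repeat two steps:
\begin{enumerate}
\item \emph{Sample}: pick an input point that the output found so far does not account for.
\item \emph{Cover}: find output points that do account for it.
\end{enumerate}
This applies to the \emph{convex hull} problem, which asks for the vertices of the convex hull of a set $S$ of $n$ points in $\mathbb R^d$. It also applies to the \emph{maxima set} problem, which asks for the points of $S$ that no other point dominates. In the plane, both problems take $O(n\log h)$ classical time, where $h$ is the number of output points~\cite{KS85,KS86}.

With Grover search, each repetition costs about $\sqrt n$ queries, for a total of about $h\sqrt n$. On the other hand, $h$ searches that can be posed together cost only $\sqrt{nh}$. In this paper we determine, up to a constant factor, how far the searches in these two problems can be batched.

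\bigskip\noindent\textbf{Additional Related Work.}\quad
Sadakane, Sugawara, and Tokuyama~\cite{SST} compute planar hulls in $\tilde O(h\sqrt n)$ quantum time.\footnote{$\tilde O$ hides factors polylogarithmic in $n$, and $\log$ is to base 2.} Fukuzawa, Goodrich, and Irani~\cite{FGI} achieve $\tilde O(\sqrt{nh})$ time for planar hulls and maxima when the input is sorted lexicographically. They give an $\Omega(\sqrt{nh})$ lower bound, and they ask whether some quantum hull algorithm is instance optimal, as the classical algorithm of Afshani, Barbay, and Chan~\cite{ABC} is.

Two recent papers remove the sorting assumption in the plane. Das, Sun, and Varela~\cite{DSV} use $\tilde O(\sqrt{nh})$ queries, and prove that every point set has an ordering that requires $\Omega(\sqrt{nh})$. Elbassioni and Ray~\cite{ER} use $O(\sqrt{nh}\log^4n)$ queries for hulls and $O(\sqrt{nh}\log^2n)$ for maxima, with $\tilde O(\sqrt{nh})$ gates. Both cut the plane into vertical slabs and search these disjoint groups together, in the manner of D\"urr, Heiligman, H\o yer, and Mhalla~\cite{DHHM}. Turkalj~\cite{Tur} finds the complexity of maxima for a weaker oracle, which only compares two elements of a partial order.

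\bigskip\noindent\textbf{Our Results.}\quad
Let
\[
F(n,h)=\sqrt{\,nh\,\min\{h,\ \log(2n/h)\}\,}.
\]
For every fixed $d\ge2$ and all $3\le h\le n$, we show that both problems have bounded-error quantum query complexity $\Theta(F(n,h))$ on unsorted inputs with at most $h$ output points (Theorems~\ref{thm:max}, \ref{thm:hull}, and~\ref{thm:lower}). Thus the bound $O(\sqrt{nh})$ cannot be reached in general, and finding the points one at a time is optimal for $h\le\log n$. Our algorithms need neither the value of $h$ nor general position.

There are three further results.
\begin{itemize}
\item For unsorted inputs, the question of~\cite{FGI} has a negative answer. The best competitive ratio for planar hulls is $\Theta(\sqrt{\log n})$, and our algorithm attains it (Corollary~\ref{cor:inst}).
\item Hulls in three dimensions, and maxima in every fixed dimension, can be found in $\tilde O(\sqrt{nh})$ time (Theorem~\ref{thm:time}).
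\item Lexicographic sorting lowers the query complexity of the hull to $\Theta(\sqrt{nh})$ in the plane, and does not lower it for $d\ge3$ (Theorem~\ref{thm:sorted}).
\end{itemize}
Table~\ref{tab} compares the bounds. The upper bound replaces slabs by a method that solves $k$ linear programs over the same $n$ constraints with $O(\sqrt{nk})$ queries. The lower bound comes from following a path down a binary tree whose nodes are scattered in an array. We prove that this costs one full Grover search per level, up to a constant factor.

\begin{table}[htb]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|c|c|}\hline
&\textbf{Input}&\textbf{Upper bound}&\textbf{Lower bound}\\\hline
Sadakane et al.~\cite{SST}&unsorted, $d=2$&$\tilde O(h\sqrt n)$&\\\hline
Fukuzawa et al.~\cite{FGI}&sorted, $d=2$&$\tilde O(\sqrt{nh})$&$\Omega(\sqrt{nh})$\\\hline
Das et al.~\cite{DSV}&unsorted, $d=2$&$\tilde O(\sqrt{nh})$&$\Omega(\sqrt{nh})$\\\hline
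Elbassioni and Ray~\cite{ER}&unsorted, $d=2$&$O(\sqrt{nh}\log^4n)$&$\Omega(\sqrt{nh})$\\\hline
\textbf{This work}&unsorted, fixed $d\ge2$&\multicolumn{2}{c|}{$\Theta(F(n,h))$}\\\hline
\textbf{This work}&sorted, fixed $d\ge3$&\multicolumn{2}{c|}{$\Theta(F(n,h))$}\\\hline
\textbf{This work}&sorted, $d=2$&\multicolumn{2}{c|}{$\Theta(\sqrt{nh})$}\\\hline
\end{tabular}
\caption{Quantum query bounds for the convex hull, at constant error.}\label{tab}
\end{table}

\section{Preliminaries}

The input is an array $S=[p_0,\dots,p_{n-1}]$ of distinct points of $\mathbb R^d$ with $w$-bit integer coordinates. A query applies the unitary $U_{in}:|i\rangle|z\rangle\mapsto|i\rangle|z\oplus p_i\rangle$. Our query upper bounds do not depend on $w$. A point \emph{dominates} another if it is larger in every coordinate. We write $H$ for the output set, whose points are reported with their indices and coordinates.

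For a possibly partial function $f$, let $\mathsf Q(f)$ be its quantum query complexity with error $1/3$. By truncation and majority vote, $\mathsf Q(f)$ changes by only a constant factor if we count the expected number of queries on the worst input. We use two results of Lee, Mittal, Reichardt, \v Spalek, and Szegedy~\cite{LMRSS}, valid with absolute constants over all finite alphabets.
\begin{description}
\item[Direct sum.] Computing $f$ on $k$ independent inputs takes $\Theta(k\,\mathsf Q(f))$ queries.
\item[Dual adversary bound.] Up to a constant factor, $\mathsf Q(f)$ is the least $T$ for which there are vectors $\alpha_{x,i},\beta_{x,i}$ such that, for all inputs $x,y$,
\[
\sum_i\|\alpha_{x,i}\|^2\le T,\qquad \sum_i\|\beta_{x,i}\|^2\le T,\qquad
\sum_{i:\,x_i\ne y_i}\langle\alpha_{x,i},\beta_{y,i}\rangle=\mathbf 1[f(x)\ne f(y)].
\]
\end{description}

\noindent\textbf{Quantum Subroutines.}\quad
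Our first subroutine is a standard form of repeated search.

\begin{lemma}\label{lem:collect}
Suppose a predicate marks $m$ of $r$ positions, with $m$ unknown, and let $k\ge1$. With $O(\sqrt{rk})$ evaluations of the predicate one can \emph{collect} a sequence of at most $k$ distinct marked positions. With probability at least $0.99$ the sequence is \emph{complete}, meaning that it has length $\min\{k,m\}$. Conditioned on this, it is uniformly random.
\end{lemma}
\begin{proof}
When $m'>0$ positions are marked, the search of~\cite{BBHT} finds one with $O(\sqrt{r/m'})$ expected evaluations. Repeat it, unmarking each position found. The first $\min\{k,m\}$ successes have expected cost $O(\sum_{i\le k}\sqrt{r/i})=O(\sqrt{rk})$. Stop after $k$ successes or after 100 times this bound. Uniformity holds because the procedure is symmetric in the marked positions.
\end{proof}

Our second subroutine solves many optimization problems at once. A \emph{program} consists of a set $Y$ with a total preorder, which says which solutions are better, and a subset $Y_p\subseteq Y$ for each $p\in S$. The point $p$ \emph{violates} $y$ if $y\notin Y_p$. The program has \emph{dimension} $\delta\ge1$ over a base set $G_0\subseteq S$ if, whenever $G_0\subseteq G\subseteq S$,
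\begin{enumerate}
\item[(i)] $\bigcap_{p\in G}Y_p$ has a unique best element $\opt(G)$, and
\item[(ii)] $\opt(G)=\opt(G_0\cup B)$ for some $B\subseteq G$ with $|B|\le\delta$, called a \emph{basis} of $G$.
\end{enumerate}
These conditions have the following consequence.
\begin{enumerate}
\item[(iii)] If $G_0\subseteq G'\subseteq G$ and $\opt(G')\ne\opt(G)$, then $\opt(G')$ is strictly better than $\opt(G)$, and hence is violated by a member of each basis of $G$.
\end{enumerate}
A single program of constant dimension is known to take $\tilde O(\sqrt n)$ queries; see~\cite{SST} and~\cite[Section~10.33.7]{Sen}. Algorithm~\ref{alg:batch} is a version of Clarkson's recursive sampling algorithm~\cite{Cla95} in which $k$ programs share every sample and every search. Its arguments are a list $R$ of indices, with repetitions allowed, and a set $G\supseteq G_0$ of points already read. The length $r$ of $R$ is a power of two. We put $t=4(\delta+1)$ and let $K$ be the least power of two with $K\ge4t^2$.

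\begin{algorithm}[ht]
\caption{\texttt{BatchSolve}$(R,G)$}\label{alg:batch}
\begin{algorithmic}[1]
\If{$r\le Kk$} read $R$ and \Return $\opt_1(G\cup R),\dots,\opt_k(G\cup R)$.\EndIf
\State $V\gets\emptyset$.
\For{$t$ iterations}
\State Let $R'$ consist of $r/K$ independent uniform draws from $R$. \Comment{No queries}
\State $(y_1,\dots,y_k)\gets\texttt{BatchSolve}(R',G\cup V)$.
\State Collect up to $10\delta Kk$ positions of $R$ that violate some $y_j$, and add their points to $V$.
\EndFor
\State \Return for each $j$ the worst of the $t$ values taken by $y_j$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:batch}
Given $k$ programs of dimension $\delta$ over a known base set $G_0$, one can find all of $\opt_1(S),\dots,\opt_k(S)$ with probability at least $0.9$ using $O(\delta^{5/2}\sqrt{nk})$ queries.
\end{lemma}
\begin{proof}
Call \texttt{BatchSolve} with $G=G_0$ and the list of all indices, padded by repetitions. We show by induction on $r$ that every call returns all $\opt_j(G\cup R)$ with probability at least $0.9$. Note that even a failed call returns, for each $j$, a value $\opt_j(G')$ with $G\subseteq G'\subseteq G\cup R$.

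Call an iteration \emph{good} if it collects all violating positions. We bound their number by the usual sampling argument~\cite{GW}. Fix $j$ and take $s+1$ draws from $R$, where $s=r/K$. At most $\delta$ of the draws are needed to supply a basis for $G\cup V$ together with all the draws. By (iii), deleting any other draw leaves the optimum unchanged. By symmetry, the last draw violates the optimum for $G\cup V$ and the first $s$ draws with probability at most $\delta/(s+1)$. So the expected number of positions violating some $\opt_j(G\cup V\cup R')$ is at most $\delta Kk$.

By Markov's inequality, the induction hypothesis, and Lemma~\ref{lem:collect}, each iteration is good with probability at least $0.7$, whatever happened before. By Hoeffding's inequality, at least $t/4=\delta+1$ iterations are good, except with probability $e^{-2t(0.45)^2}<0.1$.

Fix $j$ and a basis $B$ of $G\cup R$. Suppose $y_j\ne\opt_j(G\cup R)$ in a good iteration. By (iii), a member of $B$ violates $y_j$. That member was not in $V$, and it now enters $V$. This happens at most $\delta$ times, so $y_j$ is correct in some iteration. By (iii) again, the correct value is the worst one seen.

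The cost satisfies $T(r)\le t\,T(r/K)+O(t\sqrt{r\delta Kk})$, and $T(r)\le r\le\sqrt{Krk}$ in the base case. Since $t/\sqrt K\le1/2$, we get $T(r)=O(\delta^{5/2}\sqrt{rk})$.
\end{proof}

\section{Quantum Maxima Sets}\label{sec:max}

We begin with maxima, where the cover step is simplest. A set $C\subseteq S$ \emph{covers} a point if some member of $C$ equals or dominates it. If $C$ covers all of $S$, then $C$ and $S$ have the same output set.

For $q\in S$, let $y_q$ be the lexicographically largest point of $S$ that equals or dominates $q$. This point is maximal. It is also the optimum of a program of dimension 1 over any base set containing $q$. Namely, take $Y=\mathbb Z^d$, with lexicographically smaller points being better. Let $Y_p=\{y:y\ge_{\rm lex}p\}$ if $p$ equals or dominates $q$, and $Y_p=Y$ otherwise. The set $\kappa(q)=\{y_q\}$ satisfies
\begin{equation}\label{eq:cover}
\kappa(q)\subseteq H,\qquad \{p_0\}\cup\kappa(q)\text{ covers }q.
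\end{equation}
Once $y_q$ is known, membership in $\kappa(q)$ can be tested by reading a point. We phrase the algorithm in terms of $y_q$ and $\kappa$ so that it also applies to hulls.

Each round of Algorithm~\ref{alg:main} covers $k$ random uncovered points. We will see that this tends either to find $\Omega(k)$ output points or to halve the number of uncovered points. So about $h/k+\log(n/k)$ rounds suffice, at cost $\sqrt{nk}$ each, and we choose $k$ to balance the two terms. As in~\cite{Tur}, a failed subroutine can only add unneeded input points to $C$, so its error need not be reduced.

\begin{algorithm}[ht]
\caption{\texttt{SampleAndCover}$(S)$}\label{alg:main}
\begin{algorithmic}[1]
\For{$g=1,2,4,\dots$ while $g<n$} \Comment{$g$ is a guess for $h$}
\State $\ell\gets\log(2n/g)$, \ $k\gets\lceil g/\ell\rceil$, \ $C\gets\{p_0\}$.
\For{$c\lceil\min\{g,\ell\}\rceil$ rounds} \Comment{$c$ is a large constant}
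\State Collect up to $k$ points $q_1,q_2,\dots$ not covered by $C$.\label{ln:sample}
\State Compute all $y_{q_j}$ by Lemma~\ref{lem:batch}, with base set $\{q_1,q_2,\dots\}$.\label{ln:solve}
\State Collect up to $k$ points of $\bigcup_j\kappa(q_j)\setminus C$.\label{ln:tight}
\State Add the points collected in lines~\ref{ln:sample} and~\ref{ln:tight} to $C$.
\EndFor
\State Try $1+\log g$ times to collect one uncovered point.\label{ln:test}
\If{none is found} \Return the output set of $C$.\EndIf
\EndFor
\State Read all of $S$ and \Return its output set.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:round}
Suppose a round starts with $m$ uncovered points. With probability at least $1/3$, it adds at least $k/2$ points of $H$ to $C$ or leaves at most $m/2$ points uncovered.
\end{lemma}
\begin{proof}
Condition on line~\ref{ln:sample} being complete. If $m\le k$, no point stays uncovered, so let $m>k$. Put $C_j=C\cup\kappa(q_1)\cup\dots\cup\kappa(q_j)$. Call $j$ \emph{lucky} if $C_{j-1}$ leaves at most $m/2$ points uncovered, or if it does not cover $q_j$.

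By~\eqref{eq:cover}, $C_{j-1}$ covers $q_1,\dots,q_{j-1}$. Given these points, $q_j$ is therefore uniform on a set of size at most $m$ that contains everything $C_{j-1}$ leaves uncovered. So $j$ is lucky with conditional probability at least $1/2$, and with probability at least $1/2$ there are at least $k/2$ lucky indices.

If $C_{j-1}$ does not cover $q_j$, then $C_j\ne C_{j-1}$. Hence in this event either $|C_k\setminus C|\ge k/2$, or $C_k$ leaves at most $m/2$ points uncovered. If lines~\ref{ln:solve} and~\ref{ln:tight} succeed, the round adds all of $C_k\setminus C\subseteq H$, or $k$ of its points. The total probability is at least $0.99\cdot0.5\cdot0.89>1/3$.
\end{proof}

\begin{theorem}\label{thm:max}
There is a bounded-error quantum algorithm that finds the maxima set of $n$ unsorted points in $\mathbb R^d$ with $O(F(n,h))$ expected queries, where $h=|H|$ is not given. The constant does not depend on $d$.
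\end{theorem}
\begin{proof}
The algorithm errs only if line~\ref{ln:test} misses an uncovered point. This has probability at most $\sum_{i\ge1}0.01^i<0.02$. A round costs $O(\sqrt{nk})$ queries, so guess $g$ costs $O(F(n,g))$, including line~\ref{ln:test}. We regard the last line as a guess $g=n$, of cost $n=F(n,n)$.

Suppose $g\ge h$. If $g\le\ell$, then $k=1$. While some point is uncovered, \eqref{eq:cover} shows that each round whose subroutines succeed adds a point of $H$. So $h$ such rounds suffice.

If $g>\ell$, then at most $2h/k\le2\ell$ rounds can add $k/2$ points of $H$. At most $\lceil\log(n/k)\rceil\le2\ell$ halvings bring the number of uncovered points down to $k$. After that, one complete execution of line~\ref{ln:sample} covers everything. By Lemma~\ref{lem:round}, the expected number of rounds needed is $O(\ell)$.

In both cases, for a suitable $c$, the algorithm stops at this guess with probability at least $0.9$. For $g\le h$ we have $F(n,g)\le\sqrt{(g/h)\log(2h/g)}\,F(n,h)$, so these guesses cost $O(F(n,h))$ in total. For $g\ge h$ we have $F(n,g)\le(g/h)F(n,h)$, and the probability of continuing drops tenfold with each doubling. The expected total is $O(F(n,h))$.
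\end{proof}

\section{Quantum Convex Hulls}

For hulls, we say that $C$ \emph{covers} $q$ if $q\in\conv(C)$. Again, a subset that covers $S$ has the same output set as $S$. It remains to find programs and sets $\kappa(q)$ satisfying~\eqref{eq:cover}.

Translate so that $p_0=0$. We shoot a ray from the origin through $q$ and take vertices of the face where it leaves the hull. That face may also contain input points that are not vertices. To exclude them, we bend the supporting hyperplane into a very large sphere.

Let $\rho\ge1$ bound $\|p\|^2$ on $S$, and let $\Delta\ge1$ bound the absolute values of all minors of the matrix of coordinates. Both bounds can be computed from $d$ and $w$. Put $\varepsilon=1/(\rho(\Delta+2))$. The program for $q\in S$ is
\begin{equation}\label{eq:lp}
\text{maximize }\langle y,q\rangle\text{ over }y\in\mathbb R^d,\quad\text{subject to }\langle y,p\rangle\le1-\varepsilon\|p\|^2\text{ for all }p\in S,
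\end{equation}
with ties broken in favor of smaller $\|y\|$. Let $y_q$ be its optimum, and let $\kappa(q)$ be the set of points whose constraints are tight at $y_q$.

\begin{lemma}\label{lem:lp}
Program~\eqref{eq:lp} has dimension $d$ over any base set containing $q$, and $\kappa(q)$ satisfies~\eqref{eq:cover}.
\end{lemma}
\begin{proof}
Let $G$ contain the base set. The vector $y=0$ is feasible, and the constraint of $q$ bounds the objective. The maximizers thus form a nonempty polyhedron, which has a unique point of least norm. This gives (i).

The solutions strictly better than $\opt(G)$ form a convex set $Z$ that misses $\bigcap_{p\in G}Y_p$. By Helly's theorem, some subfamily of at most $d+1$ of the sets $Z,Y_p$ has empty intersection. It includes $Z$, since $0\in Y_p$ for all $p$. The other members give a basis, which proves (ii).

A point of $\kappa(q)$ maximizes the strictly convex function $\langle y_q,p\rangle+\varepsilon\|p\|^2$ over $S$. Hence it is a vertex of the hull.

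Finally, the dual of~\eqref{eq:lp} minimizes $\sum_p\lambda_p(1-\varepsilon\|p\|^2)$ subject to $\sum_p\lambda_pp=q$ and $\lambda\ge0$. Taking $\lambda_q=1$ shows that its value is at most 1. A basic optimal solution therefore has
\[
\sum_p\lambda_p\le\frac1{1-\varepsilon\rho}=1+\frac1{\Delta+1}.
\]
By Cramer's rule this sum is a fraction with denominator at most $\Delta$, so it is at most 1. By complementary slackness, $\lambda$ is supported on $\kappa(q)$. Thus $q\in\conv(\{0\}\cup\kappa(q))$.
\end{proof}

\begin{theorem}\label{thm:hull}
There is a bounded-error quantum algorithm that finds the $h$ vertices of the convex hull of $n$ unsorted points in $\mathbb R^d$ with $O(d^{5/2}F(n,h))$ expected queries, where $h$ is not given.
\end{theorem}
\begin{proof}
Run Algorithm~\ref{alg:main} with the programs~\eqref{eq:lp}. The proofs of Lemma~\ref{lem:round} and Theorem~\ref{thm:max} use no bound on $|\kappa(q)|$, so by Lemma~\ref{lem:lp} they apply unchanged. A round now costs $O(d^{5/2}\sqrt{nk})$ queries.
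\end{proof}

\section{A Matching Lower Bound}

We first study a problem on trees and then embed it in the plane. The \emph{nodes} are the binary strings of length less than $L$, and $u\succeq v$ means that $v$ is a prefix of $u$. Each node $u$ has a bit $b_u$. The bits define a \emph{true path}, in which $u_0$ is the empty string and $u_{j+1}=u_jb_{u_j}$.

In the problem $\Path_{N,L}$, an array of $N$ cells holds each record $(u,b_u)$ exactly once, at an unknown position. All other cells are blank. The task is to output $b_{u_{L-1}}$. We assume $L\ge1$ and $N\ge4^{L+2}$, and write $\eta=N^{-1/2}$.

If the true path were known, its records could be found with $O(\sqrt{NL})$ queries. We show that $\Omega(L\sqrt N)$ are needed. The difficulty is that an algorithm can cheaply see many deep records, and may work ahead in subtrees that later turn out to matter. We therefore track what it knows at every depth $j$ below every node $u_i$ of the true path. We keep the input in superposition, as in Zhandry's recording method~\cite{Zha}, and we use exponential weights in the spirit of Ambainis's bound for ordered search~\cite{Amb}.

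\bigskip\noindent\textbf{A Random Input.}\quad
Give each node $u$ an independent uniform pair $x_u=(\pi_u,b_u)\in[N]\times\{0,1\}$. Cell $c$ holds $(u,b_u)$ if $u$ is the only node with $\pi_u=c$, and is blank otherwise. A blank is encoded by zeros. The positions are distinct, so that the input is legal, except with probability $4^L/(2N)\le1/32$.

We defer all measurements and view the state of the algorithm as a vector-valued function $\psi(x)$, with $\|\psi\|^2=\mathbb E_x\|\psi(x)\|^2$. A query is the unitary $U$ that applies the oracle of $x$ to $\psi(x)$. Let $E_u$ average over $x_u$, and let $Q_u=I-E_u$. These are commuting orthogonal projections, and $Q_u\psi$ is the part of the state that depends on node $u$.

\begin{lemma}\label{lem:comm}
For distinct nodes $u,v$ and any set $A$ of nodes,
\[
\text{\rm(a) }\|[U,Q_v]\|\le4\eta,\qquad
\text{\rm(b) }\|[[U,Q_v],Q_u]\|\le16\eta^2,\qquad
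\text{\rm(c) }\Bigl\|\Bigl[U,\sum_{u\in A}Q_u\Bigr]\Bigr\|\le12\eta\sqrt{|A|}.
\]
\end{lemma}
\begin{proof}
All these operators preserve the index register, so fix the queried cell $c$. Let $J_u$ multiply by $\mathbf 1[\pi_u=c]$, and let $\bar J_u=I-J_u$. Since $E_uJ_uE_u=E_u/N$, we have $\|J_uE_u\|=\eta$.

Changing $x_u$ between values with $\pi_u\ne c$ does not affect cell $c$. Hence $\bar J_uE_u\bar J_u$ commutes with $U$. The remainder
\[
Z_u=E_u-\bar J_uE_u\bar J_u=J_uE_u+\bar J_uE_uJ_u
\]
has norm at most $2\eta$. Now $[U,Q_v]=-[U,Z_v]$, which gives (a). The operator $\bar J_uE_u\bar J_u$ also commutes with $Z_v$, so $[[U,Q_v],Q_u]=[[U,Z_v],Z_u]$. This gives (b).

For (c), write $\sum_{u\in A}Z_u=a+a^*+e$, where $a=\sum_{u\in A}J_uE_u\bar J_u$ and $e=\sum_{u\in A}J_uE_uJ_u$. As $|A|\le N$, we have $\|e\|\le|A|\eta^2\le\eta\sqrt{|A|}$. Let $P_s$ project onto the inputs in which exactly $s$ nodes have position $c$. Then $aP_s=P_{s+1}a$. At each $x$, at most $s+1$ terms of $(aP_s\psi)(x)$ are nonzero, so Cauchy--Schwarz gives
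\[
\|aP_s\psi\|^2\le(s+1)\sum_{u\in A}\|J_uE_u\bar J_uP_s\psi\|^2\le(s+1)|A|\eta^2\|\psi\|^2.
\]
A query to a blank cell does nothing, so $U-I=P_1(U-I)P_1$. Thus $[U,a]=(U-I)aP_0-aP_1(U-I)$ has norm at most $2(1+\sqrt2)\eta\sqrt{|A|}$. The same holds for $[U,a^*]$, because $U=U^*$. Finally, $4(1+\sqrt2)+2<12$.
\end{proof}

\noindent\textbf{Measuring Progress.}\quad
Let $\Pi_v$ multiply by the indicator that the true path passes through $v$. It depends only on the bits of the proper ancestors of $v$. So it commutes with $U$, and with $Q_u$ for all $u\succeq v$. At each depth, the $\Pi_v$ are mutually orthogonal projections that sum to $I$. For $0\le i\le j<L$, define
\[
W_{i,j}=2^{i-j}\sum_{|v|=i}\ \sum_{u\succeq v,\ |u|=j}\Pi_vQ_u,
\qquad \|\xi\|_{i,j}^2=\langle\xi,W_{i,j}\xi\rangle .
\]
Each $\|\cdot\|_{i,j}$ is a seminorm, and $W_{i,i}$ is a projection. Our progress measures are
\[
D_{i,j}=\|\psi\|_{i,j}\quad(i\le j),\qquad M_{i,j}=\|W_{i,i}\psi\|_{i,j}\quad(i<j).
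\]
Informally, $D_{i,j}$ measures the dependence of the state on a random depth-$j$ descendant of $u_i$, and $M_{i,j}$ measures its joint dependence on that descendant and $u_i$. All of them start at zero. Unitaries that do not depend on the input leave them unchanged.

\begin{lemma}\label{lem:rec}
Let primes denote values after one more query. Then, with $i<j$ in \eqref{eq:r1} and \eqref{eq:r3},
\begin{align}
D_{i+1,j}&\le D_{i,j}+\sqrt2\,M_{i,j},\label{eq:r1}\\
D_{0,j}'&\le\sqrt{D_{0,j}^2+12\eta\,2^{-j/2}},\label{eq:r2}\\
M_{i,j}'&\le\sqrt{M_{i,j}^2+12\eta\,2^{(i-j)/2}D_{i,i}^2}+4\eta D_{i,j}+16\eta^2.\label{eq:r3}
\end{align}
\end{lemma}
\begin{proof}
For any $\xi$,
\[
\|\xi\|_{i+1,j}^2=2\cdot2^{i-j}\sum_{|v|=i}\ \sum_{b\in\{0,1\}}\ \sum_{u\succeq vb,\ |u|=j}\|\Pi_{vb}Q_u\xi\|^2 .
\]
Since $\Pi_{vb}=\mathbf 1[b_v=b]\,\Pi_v$, this is at most $2\|\xi\|_{i,j}^2$. In particular, $\|W_{i,i}\psi\|_{i+1,j}\le\sqrt2M_{i,j}$. Now take $\xi=(I-W_{i,i})\psi$. The function $\Pi_vQ_u\xi=E_v\Pi_vQ_u\psi$ does not depend on $b_v$, so
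\[
\|\Pi_{vb}Q_u\xi\|^2=\tfrac12\|E_v\Pi_vQ_u\psi\|^2\le\tfrac12\|\Pi_vQ_u\psi\|^2 .
\]
Hence $\|\xi\|_{i+1,j}\le D_{i,j}$, and the triangle inequality gives~\eqref{eq:r1}.

The operator $[U,W_{i,j}]$ is block diagonal with respect to the $\Pi_v$ with $|v|=i$. Applying Lemma~\ref{lem:comm}(c) in each block, with $|A|=2^{j-i}$, gives
\begin{equation}\label{eq:step}
\|U\xi\|_{i,j}^2\le\|\xi\|_{i,j}^2+12\eta\,2^{(i-j)/2}\|\xi\|^2 .
\end{equation}
Taking $i=0$ and $\xi=\psi$ gives~\eqref{eq:r2}.

For~\eqref{eq:r3}, write $W_{i,i}U\psi=UW_{i,i}\psi+\zeta$, where $\zeta=\sum_{|v|=i}[Q_v,U]\Pi_v\psi$. Since $\|W_{i,i}\psi\|=D_{i,i}$, inequality~\eqref{eq:step} bounds the seminorm of the first term by the square root in~\eqref{eq:r3}. For a depth-$j$ node $u\succeq v$,
\[
\Pi_vQ_u\zeta=[Q_v,U]\,\Pi_vQ_u\psi+[Q_u,[Q_v,U]]\,\Pi_v\psi .
\]
By Lemma~\ref{lem:comm}(a) and (b), this has norm at most $4\eta\|\Pi_vQ_u\psi\|+16\eta^2\|\Pi_v\psi\|$. Minkowski's inequality over the pairs $(v,u)$ yields $\|\zeta\|_{i,j}\le4\eta D_{i,j}+16\eta^2$.
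\end{proof}

\begin{theorem}\label{thm:path}
If $L\ge1$ and $N\ge4^{L+2}$, then $\mathsf Q(\Path_{N,L})=\Omega(L\sqrt N)$.
\end{theorem}
\begin{proof}
Let $\mu_{i,j}=2^{(i-2j)/8}$, and define the potential
\[
\Phi=\max\Bigl\{1,\ \max_j\frac{D_{0,j}}{\mu_{0,j}},\ \max_{i<j}\frac{M_{i,j}}{\mu_{i,j}}\Bigr\}.
\]
Iterating~\eqref{eq:r1} shows that, for all $i\le j$,
\begin{equation}\label{eq:D}
D_{i,j}\le D_{0,j}+\sqrt2\sum_{i'<i}M_{i',j}\le\Phi\mu_{i,j}\Bigl(1+\sqrt2\sum_{s\ge1}2^{-s/8}\Bigr)\le17\,\Phi\mu_{i,j}.
\end{equation}
The weights satisfy $2^{(i-j)/2}\mu_{i,i}^2=\mu_{i,j}^2$ and $\mu_{i,j}\ge2^{-L/4}\ge\eta$. So~\eqref{eq:r2} gives $D_{0,j}'\le(1+6\eta)\Phi\mu_{0,j}$, while \eqref{eq:r3} and~\eqref{eq:D} give
\[
M_{i,j}'\le\Phi\mu_{i,j}\bigl(\sqrt{1+12\cdot17^2\,\eta}+68\eta+16\eta\bigr)\le(1+2000\eta)\,\Phi\mu_{i,j}.
\]
Thus each query multiplies $\Phi$ by at most $1+2000\eta$. Write $W=W_{L-1,L-1}$. After $T$ queries, \eqref{eq:D} gives
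\begin{equation}\label{eq:final}
\|W\psi\|\le17\cdot2^{-(L-1)/8}\,e^{2000T\eta}.
\end{equation}
We also have $\|W\psi\|\le4T\eta$, because $\|[U,W]\|\le4\eta$ by Lemma~\ref{lem:comm}(a).

Let $P$ be the projection that, at each $x$, keeps the part of the state whose output bit is $b_{u_{L-1}}$. An algorithm with error $1/3$ on legal inputs ends with $\|P\psi\|^2\ge\frac23\cdot\frac{31}{32}>0.64$. In $(I-W)\psi=\sum_{|v|=L-1}\Pi_vE_v\psi$, each term is independent of the correct answer $b_v$. Hence $\|P(I-W)\psi\|^2\le1/2$, and so
\[
\|W\psi\|\ge0.8-\sqrt{1/2}>0.09 .
\]
For $L\ge128$, \eqref{eq:final} now gives $2000T\eta\ge(L-1)(\ln2)/8-5.3=\Omega(L)$. For smaller $L$, the bound $4T\eta>0.09$ suffices.
\end{proof}

\noindent\textbf{From Trees to Points.}\quad
We turn each record into a point that hides everything in the subtree its bit does \emph{not} choose. The records that stay visible are exactly those on the true path.

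\begin{theorem}\label{thm:lower}
Let $d\ge2$ and $3\le h\le n$. Computing the maxima set, or the convex hull, of $n$ unsorted points in $\mathbb R^d$ with at most $h$ output points requires $\Omega(F(n,h))$ quantum queries. This holds already for $O(\log n)$-bit coordinates.
\end{theorem}
\begin{proof}
We may take $d=2$, since repeating the last coordinate changes neither output set. Deciding whether one inner point of the sequence $p_i=(i,i)$ has been raised to $(i,2n)$ is unstructured search. It needs $\Omega(\sqrt n)$ queries~\cite{BBHT}, which settles the cases of $h<8$ and of bounded $n$. If $h>n/256$, replacing $h$ by $\lfloor n/256\rfloor$ changes $F$ by a constant factor. So assume $8\le h\le n/256$, and set
\[
L=\min\Bigl\{\Bigl\lfloor\frac h6\Bigr\rfloor,\Bigl\lfloor\frac14\log\frac nh\Bigr\rfloor\Bigr\},\qquad
k=\Bigl\lfloor\frac h{6L}\Bigr\rfloor,\qquad N=\Bigl\lfloor\frac n{2k}\Bigr\rfloor .
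\]
Then $L,k\ge1$ and $N\ge n/h\ge16\sqrt{n/h}\ge4^{L+2}$. By Theorem~\ref{thm:path} and the direct sum theorem, solving $k$ instances of $\Path_{N,L}$ needs
\[
\Omega(kL\sqrt N)=\Omega(\sqrt{nhL})=\Omega(F(n,h))
\]
queries. We convert each of their $kN\le n/2$ cells into one point, so that two cell queries simulate a point query. Write $\bar b=1-b$.

\emph{Maxima.} Traverse the $k$ trees depth first, including the strings of length $L$. Let $\mathrm{in}(v)$ and $\mathrm{out}(v)$ be the times of entering and leaving $v$. Map the record $(u,b)$ to $(-\mathrm{in}(u\bar b),\mathrm{out}(u\bar b))$. One such point dominates another exactly when its string $u\bar b$ is a proper ancestor of the other's. Fill the blank and unused cells with distinct fixed points that are dominated by all of these.

Every node off the true path has some $u_j\bar b_{u_j}$ as a prefix, and these $L$ strings are pairwise incomparable. So the maxima are exactly the $kL\le h$ records on the true paths. They reveal all $k$ answers.

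\emph{Hulls.} Let $X=k2^{L+1}$. Split $[0,X]$ into $k$ equal intervals, one for each root, and give the two halves of each interval to the two children. Strings of length $L$ receive intervals of length 2. The \emph{apex} of $[l,r]$ is the point $((l+r)/2,\ lr)$, where the tangents to the parabola $y=x^2$ at $l$ and $r$ meet.

Map the record $(u,b)$ to the apex of the interval of $u\bar b$. In $X+2\le n/2-2$ further cells, place $(0,0)$, $(X,X^2)$, and the apexes of all unit intervals $[s,s+1]$ with $s=0,\dots,X-1$. Fill the blank and unused cells with distinct fixed points having $x=X/2$ and $X^2/4<y<X^2/2$. After scaling, all coordinates are $O(\log n)$-bit integers.

In each tree, the inclusion-maximal intervals that occur are those of the $L$ strings $u_j\bar b_{u_j}$ and the two unit intervals inside that of $u_L$. These intervals tile $[0,X]$. Let $\mathcal P$ be the polygon that lies below the chord $y=Xx$ and above the tangent $y=2\tau x-\tau^2$ at every tile endpoint $\tau$. Its vertices are $(0,0)$, $(X,X^2)$, and the apexes of the tiles.

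The apex of any occurring interval $[l,r]$ lies strictly below the chord. Its height above the tangent at a tile endpoint $\tau$ is
\begin{equation}\label{eq:apex}
lr-\tau(l+r)+\tau^2=(\tau-l)(\tau-r)\ge0,
\end{equation}
since $[l,r]$ lies inside one tile. The filler points are interior to $\mathcal P$. So $\mathcal P$ is the convex hull. It has $k(L+2)+2\le h/2+2\le h-2$ vertices, and they reveal $u_L$ in every tree.
\end{proof}

We can now address instance optimality. Following the order-oblivious definition of~\cite{ABC}, the cost of an algorithm on a set $S$ is its expected number of queries on the worst ordering of $S$. Let $\mathrm{OPT}(S)$ be the infimum of this cost over algorithms that have error at most $1/3$ on all inputs. The \emph{competitive ratio} of such an algorithm is the supremum, over $n$-point sets $S$, of its cost divided by $\mathrm{OPT}(S)$. It is \emph{instance optimal} if this ratio is $O(1)$.

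\begin{corollary}\label{cor:inst}
The best competitive ratio of a quantum algorithm for planar convex hulls is $\Theta(\sqrt{\log n})$.
\end{corollary}
\begin{proof}
Let $S$ have vertex set $H$, with $h=|H|$. Das, Sun, and Varela~\cite[Theorem~2]{DSV} show that reporting the indices of $H$ in hull order, with bounded error on all orderings of $S$, takes $\Omega(\sqrt{nh})$ queries. So $\mathrm{OPT}(S)=\Omega(\sqrt{nh})$, and Theorem~\ref{thm:hull} has ratio $O(\sqrt{\log n})$.

Conversely, consider an algorithm with the coordinates of $H$ built in. It repeats Lemma~\ref{lem:collect} until it has located all of $H$, giving up after $n$ queries. It then searches for a point outside $\conv(H)$. If it gives up or finds such a point, it reads the whole input. Otherwise it reports $H$. This has error at most $0.01$ on every input, and shows that $\mathrm{OPT}(S)=O(\sqrt{nh})$.

An algorithm with ratio $\gamma$ thus handles all inputs having at most $\lceil\log n\rceil$ vertices with $O(\gamma\sqrt{n\log n})$ expected queries. Theorem~\ref{thm:lower} forces $\gamma=\Omega(\sqrt{\log n})$.
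\end{proof}

\section{Discussion}

For unsorted inputs, our query bounds are tight for all $3\le h\le n$ in each fixed dimension. We have not determined how the complexity of the hull grows with $d$. Our time bounds are tight only up to polylogarithmic factors, and for hulls they stop at $d=3$, because our implementation needs near-linear-size structures for testing membership in a polytope. It would be interesting to know the quantum time complexity of finding hull vertices for $d\ge4$.

\appendix
\section{A Time-Efficient Implementation}

Here \emph{time} counts queries, elementary gates, and classical operations, and we assume $w=\log^{O(1)}n$. As in~\cite{ER}, we use no quantum random-access memory other than $U_{in}$.

\begin{theorem}\label{thm:time}
The convex hull of $n$ unsorted points for $d\le3$, and their maxima set for any fixed $d$, can be computed in $\tilde O(\sqrt{nh})$ time with high probability.
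\end{theorem}
\begin{proof}
Multiply the number of rounds and the number of final tests in Algorithm~\ref{alg:main} by $\Theta(\log n)$. With high probability, the algorithm is then correct and stops by the first guess $g\ge h$. It suffices to implement a round in $\tilde O(\sqrt{nk})$ time. Since $g=\tilde O(k)$, the sets $C$, $G$, and $V$ below all have size $\tilde O(k)$.

\emph{Samples.} Generate each list $R'$ with $s$-wise independent entries, using a random polynomial over the field of order $r$, where $s=\Theta(\log n)$ is even. An entry at any level of the recursion can then be computed in polylogarithmic time. A sum of $s$-wise independent indicators with mean at least $8s$ vanishes with probability at most $8\cdot2^{-s}$~\cite{BR}. So $R'$ misses a fixed set of at least $8sK$ positions with at most this probability.

For each $j$, the value $\opt_j(G\cup V\cup R')$ is one of the at most $(r+1)^\delta$ values $\opt_j(G\cup V\cup B)$ with $B\subseteq R$ and $|B|\le\delta$. Moreover, $R'$ misses all its violators. By a union bound, at most $8sKk$ positions violate one of these $k$ optima, with probability at least $0.9$. We use this number in place of $10\delta Kk$. The correctness proof of Lemma~\ref{lem:batch} is otherwise unchanged.

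\emph{Predicates and base cases.} For maxima, range trees~\cite{dB} decide whether $C$ covers $p$, and find the least $y_j$ among the $q_j$ that $p$ dominates, which decides violation. They also solve the $k$ programs of a base case. Membership in $C$ or in $\{y_j\}$ is decided by binary search.

For hulls, we compare $\max_j\langle y_j,p\rangle$ with $1-\varepsilon\|p\|^2$. This decides violation and, when the $y_j$ are correct, tightness. For $d\le3$, Dobkin--Kirkpatrick hierarchies~\cite{DK} compute this maximum and test membership in $\conv(C)$. In a base case, all $k$ programs have the same feasible polyhedron. We construct it, find the point of least norm on each face, and locate each $q_j$ in the normal fan by planar point location~\cite{dB}.

In both problems, a base case takes $\tilde O(k)$ time. Each predicate takes polylogarithmic time, given a table of size $\tilde O(k)$ built classically in $\tilde O(k)$ time.

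\emph{Searches.} To read these tables in superposition, we run many searches in lockstep, an idea we take from Elbassioni and Ray. Suppose we must collect $k'$ of $m$ marked positions, where $k\le k'=\tilde O(k)$. If $k'>r$, we read the list. Otherwise, by~\cite[Lemma~3.3]{ER}, a trial of $O(\sqrt{r/k'})$ Grover iterations returns a marked position with probability at least $\frac18\min\{1,m/k'\}$, and that position is uniform.

Run $\Theta(k'\log n)$ independent trials and keep the first $k'$ distinct results. If $m\le2k'$, each trial hits a given marked position with probability at least $1/(16k')$. If $m>2k'$, each trial finds a new position with probability at least $1/16$ until $k'$ are known. So the guarantees of Lemma~\ref{lem:collect} hold.

Using a reversible sorting network, $\tilde O(k)$ simultaneous look-ups in a table of size $\tilde O(k)$ take $\tilde O(k)$ gates~\cite{Beals}. One Grover iteration of all the trials therefore takes $\tilde O(k)$ gates, and a collection takes $\tilde O(\sqrt{rk})$. The recurrence of Lemma~\ref{lem:batch} then gives $\tilde O(\sqrt{nk})$ time per round. Finally, the output set of $C$, with the edges and faces of its hull when $d\le3$, takes $\tilde O(h)$ classical time.
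\end{proof}

\section{Convex Hulls of Sorted Points}

\begin{theorem}\label{thm:sorted}
Let $3\le h\le n$. For $n$ lexicographically sorted points with at most $h$ hull vertices, the quantum query complexity of the convex hull is $\Theta(\sqrt{nh})$ if $d=2$, and $\Theta(F(n,h))$ for every fixed $d\ge3$.
\end{theorem}
\begin{proof}
\emph{The plane.} The $\Omega(\sqrt{nh})$ bound for sorted inputs is known; see~\cite[Appendix~D]{FGI} and~\cite[Theorem~G.1]{ER}. For the upper bound, a small shear makes the $x$-coordinates strictly increasing. We find the upper hull by the recursion of Kirkpatrick and Seidel~\cite{KS86}, and the lower hull in the same way.

A subproblem is an index interval $[a,b]$, with $a<b$, whose ends are upper hull vertices. We find the upper hull edge $p_up_v$ with $u\le\lfloor(a+b)/2\rfloor<v$, and continue with $[a,u]$ and $[v,b]$. Among the lines with no point of the interval above them, the line of this edge is the lowest at an abscissa strictly between the two halves. This is a program of dimension 2 over $\{p_a,p_b\}$. The endpoints of the edge are then optima of programs of dimension 1. By Lemma~\ref{lem:batch}, the edge has query complexity $O(\sqrt{b-a})$.

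There are at most $h$ subproblems, since each yields its own edge. At depth $s$ there are at most $2^s$, each of length at most $n/2^s$. On every input, their query complexities thus sum to
\[
O\Bigl(\sum_{s\le\log h}2^s\sqrt{n/2^s}+h\sqrt{n/h}\Bigr)=O(\sqrt{nh}).
\]

To avoid error reduction, we compose dual adversary solutions along a decision tree, a standard device (compare~\cite{BT}). View the recursion as a deterministic tree in which each node evaluates one edge. Take optimal vectors $\alpha,\beta$ for each node, in mutually orthogonal spaces. Give each input the direct sum of its vectors over the nodes it visits. For two inputs, the node where their paths part contributes 1 to the adversary constraint, and all other nodes contribute 0. So the leaf reached, which determines the upper hull, has query complexity $O(\sqrt{nh})$.

\emph{Higher dimensions.} The upper bound is Theorem~\ref{thm:hull}. For the lower bound it suffices to take $d=3$. The search instances in the proof of Theorem~\ref{thm:lower} are already sorted, so we only need to modify its main hull construction. That construction has two cells and two output points to spare.

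First, lower the apex of every interval $[l,r]$ by $\theta(r-l)^2$, for a small $\theta>0$. Vertices stay vertices, and interior points stay interior. By~\eqref{eq:apex}, an apex on the tangent at a tile endpoint $\tau$ has $\tau\in\{l,r\}$. So each input point $(x,y)$ on that edge, including its ends, is lowered by $4\theta(x-\tau)^2$. This is strictly convex in $x$, so the points inside the edge become interior. Now every point that is not a vertex is interior.

Second, replace the point $p_i$ in cell $i$ by $(i,p_i)$. Put $(-\Lambda,o)$ first and $(\Lambda,o)$ last in the array, where $o$ is a fixed interior point and $\Lambda$ is large. The array is now sorted, and planar vertices lift to vertices.

Any other $p_i$ equals $(1-\lambda)p'+\lambda o$ for some $0<\lambda\le1$ and some $p'$ in the planar hull. The point $p'$ has a lift $(z,p')$, with $0\le z\le n$, in the hull of the lifted vertices. Then $(i,p_i)=(1-\lambda)(z,p')+\lambda(z',o)$ with $|z'|\le n/\lambda\le\Lambda$, so $(i,p_i)$ is not a vertex.

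There are finitely many instances, so one rational $\theta$ and one $\Lambda$ serve for all of them. The new hull has at most $h$ vertices and still reveals all $k$ answers.
\end{proof}

\end{document}
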